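\documentclass[11pt]{amsart}

\usepackage[text={420pt,675pt},centering]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\uL}{\underline{L}}
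\newcommand{\uhom}{u_{\mathrm{hom}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\indc}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Homogenization on percolation clusters by averaging the resolvent]{Quantitative homogenization and regularity on percolation clusters by averaging the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Armstrong and Dario on quantitative homogenization and large-scale regularity for the random conductance model on a supercritical percolation cluster. A solution, made constant on the holes of the cluster, satisfies a mean value property with respect to the resolvent. One application of the Efron--Stein inequality replaces the resolvent by its expectation, which is a convolution with the symmetries of the cube, and Taylor's formula then shows that the solution is almost harmonic. The argument uses no correctors, subadditive quantities, random partitions or Meyers estimate. It gives an algebraic error bound above a random scale with a stretched exponential moment, and this bound requires only the $L^2$ norm of the gradient. The regularity and Liouville theorems of every order are deduced in full.
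\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and informal summary of the argument}

Let $d\geq2$. Give the nearest-neighbor edges of $\Zd$ i.i.d.\ conductances $\a(e)\in\{0\}\cup[\lambda,1]$, where $\lambda\in(0,1]$, and call $e$ \emph{open} if $\a(e)>0$. We suppose that $\p:=\P[\a(e)>0]$ exceeds the bond percolation threshold, so that there is almost surely a unique infinite open cluster $\C_\infty$~\cite{BK}. This paper is about the large-scale behavior of solutions of
\begin{equation}\label{e.eq}
Lu(x):=\sum_{y\sim x}\a(xy)\bigl(u(x)-u(y)\bigr)=0 .
\end{equation}

The qualitative theory is contained in the quenched invariance principles of~\cite{SS,BB,MP}. Armstrong and Dario~\cite{AD} made it quantitative. They showed that a solution in a box of size $R$ is close to a harmonic function, with an error which is a power of $R$, and they deduced a regularity theory of every order, extending the Liouville theorem of~\cite{BDKY}. Their proof builds three successive random partitions of the lattice, obtains a Meyers estimate, and runs the subadditive iteration of Armstrong and Smart~\cite{AS} on the cluster. Later work on this model, such as~\cite{Da,DG}, starts from their theorems. General methods for degenerate equations have since been developed, by coarse-graining~\cite{AK} and by sensitivity estimates for correctors~\cite{BeKn,BCCV,GQ}; see also~\cite{LNO} for a modified percolation model. These methods pass through either a renormalization scheme or a theory of correctors, and they aim at more general or sharper conclusions.

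\smallskip

Our purpose is to show that the two main theorems of~\cite{AD} need neither. Let $u$ be a solution in a box of size $R$. Fix a slightly smaller scale $r\approx R^{1-\delta}$ and consider the resolvent $K=(1+r^2L)^{-1}$ on the whole lattice, finite clusters included. The proof has three steps.

\begin{enumerate}
\item Extend $u$ by a suitable constant on each small cluster. The extension $\hat u$ solves~\eqref{e.eq} throughout the box, so $\hat u\approx K\hat u$ away from the boundary. Its gradient is controlled on all edges, open or closed.

\item Tested against bounded functions, $K$ agrees with $\Kbar:=\E[K]$ up to a relative error $R^{-\beta}$, where $\beta>0$ does not depend on $\delta$. This follows from the Efron--Stein inequality and a hole-filling estimate.

\item The operator $\Kbar$ is a convolution whose kernel has the symmetries of the cube. Hence $\Kbar\approx1+\sigma\Delta$ on smooth functions, for a number $\sigma\geq cr^2$. At scale $R$ the term $\sigma\Delta$ has size at least $cR^{-2\delta}$, which dominates all the errors when $\delta$ is small compared to $\beta$. Thus $\Delta\hat u\approx0$.
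\end{enumerate}

The equation $\sigma\Delta u=0$ does not depend on the value of $\sigma$. We therefore never need to know that $\sigma/r^2$ converges, let alone how fast, and this is what removes the renormalization.

\smallskip

Most of the individual tools are old. Replacing $u$ by its value at a nearby point of the cluster is a variant of the coarsening in~\cite{AD}, and Poincar\'e inequalities on clusters go back to~\cite{MR,Ba}. The first algebraic rate in stochastic homogenization is due to Yurinskii~\cite{Y}, and the systematic use of variance inequalities to Naddaf and Spencer~\cite{NS} and Gloria and Otto~\cite{GO}. Widman's hole-filling argument~\cite{W} is combined with such inequalities in~\cite{GNO,FN,GQ}, where it is applied to correctors; these are the closest relatives of step~(2). Averaged Green's functions are studied in~\cite{CN,Bo}, and isotropy is used to cancel an averaged drift in~\cite{BrK,SZ}. What we have not found in the literature is the passage from concentration of the resolvent directly to harmonic approximation. The regularity theory is deduced by the scheme of~\cite{AL,AS,FO,AKM}, and there we claim novelty only for the arrangement.

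\subsection{Notation and assumptions}

We write $|x|$ for the maximum norm, which is also used for distances and diameters. We set
\[
Q_n(z):=\{x\in\Zd:|x-z|\leq n\},\qquad Q_n:=Q_n(0),\qquad D_R:=[-R,R]^d,
\]
and $B_r$ is the Euclidean ball of radius $r$ about the origin. A \emph{cube of side} $n\geq1$ is a lattice translate $Q$ of $\{0,\dots,n\}^d$, and $\partial Q$ is the union of its $2d$ faces. A \emph{cluster of} $U\subseteq\Zd$ is a connected component of the graph formed by $U$ and the open edges with both ends in~$U$. A cube $Q$ of side $n$ is \emph{good} if it has a cluster $\C_*(Q)$ meeting every face and all its other clusters have diameter less than $n/10$. Otherwise it is \emph{bad}.

Fix an orientation of the edges and put $\nabla f(xy):=f(x)-f(y)$. On subsets of $\Zd$, the norms $\|\cdot\|_{L^p(U)}$ and the inner product $\langle\cdot,\cdot\rangle$ refer to counting measure, and $\|\cdot\|_2:=\|\cdot\|_{L^2(\Zd)}$. We write
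\[
\|\nabla f\|_{L^p(U)}^p:=\sum_{e\subseteq U}|\nabla f(e)|^p,\qquad
\|\nabla_{\a} f\|_{L^p(U)}^p:=\sum_{e\subseteq U\text{ open}}|\nabla f(e)|^p,
\]
\[
\En(f;U):=\sum_{e\subseteq U}\a(e)|\nabla f(e)|^2,\qquad \En(f):=\En(f;\Zd).
\]
An underlined norm $\uL^p(U)$ is normalized by the cardinality or volume of $U$. The \emph{interpolation} of a function on a cube is its continuous extension which is multilinear on each unit cell. The $L^p$ norms of a function and of its gradient are comparable to those of its interpolation.

Constants $C<\infty$ and $c,s>0$ may change from line to line. They depend on $(d,\p,\lambda)$ and on any exponents or degrees that have been fixed. As in~\cite{AD}, $X\leq\O_s(C)$ means $\E[\exp((X/C)^s)]\leq2$. We say that events $E_n$ hold \emph{with overwhelming probability (w.o.p.)} at scale $n$ if
\[
\P[E_n^c]\leq C\exp(-n^s).
\]
This property survives intersecting polynomially many events with uniform constants, intersecting over all larger scales, and replacing the scale by a fixed positive power of itself. It implies that the last $n$ for which $E_n$ fails is at most $\O_s(C)$, for a smaller $s$. When proving it we may assume that $n$ is large.

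\subsection{Statement of the main results}

For a good cube $Q_R$ and $u:\C_*(Q_R)\to\R$, put
\[
M_p(u):=|Q_R|^{-1/p}\,\|\nabla_\a u\|_{L^p(\C_*(Q_R))}.
\]

\begin{theorem}[Quantitative homogenization]\label{t.homog}
There is $\alpha(d,\p,\lambda)\in(0,\frac12]$ with the following property. For each $p>2$ there are $s>0$ and $C<\infty$, depending on $(p,d,\p,\lambda)$, and a random variable $\X\leq\O_s(C)$ such that, for every integer $R\geq\X$, the cube $Q_R$ is good and the following holds. If $u:\C_*(Q_R)\to\R$ satisfies $Lu=0$ in $\C_*(Q_R)\setminus\partial Q_R$, then there is a continuous function $\uhom$ on $D_R$, harmonic in the interior, such that
\begin{equation}\label{e.bc}
\uhom=u\quad\text{on }\C_*(Q_R)\cap\partial Q_R,
\end{equation}
\begin{equation}\label{e.grad}
\|\nabla\uhom\|_{\uL^2(D_R)}\leq CM_p(u),
\end{equation}
and
\begin{equation}\label{e.error}
\frac1R\biggl(\frac1{|Q_R|}\sum_{x\in\C_*(Q_R)}|u(x)-\uhom(x)|^2\biggr)^{1/2}\leq CR^{-\alpha}M_2(u).
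\end{equation}
\end{theorem}

Taking $R=\frac12(3^m-1)$ and using $M_2\leq CM_p$ gives \cite[Theorem~1]{AD}. That theorem is phrased with a homogenized matrix $\overline{\a}$. As its authors observe, $\overline{\a}$ is a multiple of the identity, so $\overline{\a}$-harmonic means harmonic. In the arXiv source of~\cite{AD} the gradient bound is printed with a square on one side and a $p$th power on the other; \eqref{e.grad} is the homogeneous form, which is the one proved there. Theorem~\ref{t.homog} is slightly stronger than the original in that \eqref{e.error} has $M_2$ in place of $M_p$ and $\alpha$ does not depend on $p$.

\smallskip

Let $\A(B_r)$ be the space of functions on $\C_\infty\cap B_r$ which satisfy~\eqref{e.eq} at each vertex whose open edges all lie in $B_r$. Let $\A(\C_\infty)$ be the space of solutions on all of $\C_\infty$, and
\[
\A_k:=\Bigl\{u\in\A(\C_\infty):\lim_{R\to\infty}R^{-k-1}\|u\|_{\uL^2(\C_\infty\cap B_R)}=0\Bigr\}.
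\]
Let $\Abar_k$ be the space of harmonic polynomials on $\R^d$ of degree at most $k$. The next statement is \cite[Theorem~2]{AD}.

\begin{theorem}[Regularity theory]\label{t.reg}
There are $s,\alpha>0$ and a random variable $\X\leq\O_s(C)$, with $s,\alpha,C$ depending only on $(d,\p,\lambda)$, such that the following hold for every $k\in\N$, with a constant $C_k=C_k(d,\p,\lambda)$.
\begin{enumerate}
\item[(i)] For each $u\in\A_k$ there is $P\in\Abar_k$ such that
\begin{equation}\label{e.liouville}
\|u-P\|_{\uL^2(\C_\infty\cap B_r)}\leq C_kr^{-\alpha}\|P\|_{\uL^2(B_r)}\qquad\text{for all }r\geq\X.
\end{equation}
\item[(ii)] For each $P\in\Abar_k$ there is $u\in\A_k$ satisfying~\eqref{e.liouville}.
\item[(iii)] For each $R\geq2\X$ and $u\in\A(B_R)$ there is $\phi\in\A_k$ such that
\[
\|u-\phi\|_{\uL^2(\C_\infty\cap B_r)}\leq C_k\Bigl(\frac rR\Bigr)^{k+1}\|u\|_{\uL^2(\C_\infty\cap B_R)}\qquad\text{for all }r\in[\X,R/2].
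\]
\end{enumerate}
Moreover, $\dim\A_k=\dim\Abar_k$.
\end{theorem}

Apart from textbook facts, the proofs quote two results. One is the percolation estimate from which~\cite{AD} also starts, and the other is the moment form of the Efron--Stein inequality. Both are stated in Section~\ref{ss.inputs}. No result of~\cite{AD} is used.

The brevity has a cost. We use the product structure and the cubic symmetry of the law in an essential way, while the method of~\cite{AD} adapts to less symmetric models. We also do not recover the convergence rate for finite-volume energies which appears there as an intermediate step. The exponents $\alpha$ and $s$ are not optimized.

\section{Extension of functions from the cluster}\label{s.extension}

In this section we extend functions from the cluster to the lattice in a way that preserves the equation. All the geometry is recorded by one random field $\ell$, the size of the largest bad cube at a point.

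\subsection{Two probabilistic inputs}\label{ss.inputs}

The first input is due to Pisztora \cite[Theorem~3.2]{P} and Penrose and Pisztora \cite[Theorem~5]{PP}; see also \cite[(2.24)]{AP}. There are $C,c>0$, depending on $(d,\p)$, such that every cube $Q$ of side $n$ satisfies
\begin{equation}\label{e.good}
\P[Q\text{ is bad}]\leq C\exp(-cn).
\end{equation}

For the second, let $\a'$ be an independent copy of $\a$, and let $\a^e$ be $\a$ with $\a(e)$ replaced by $\a'(e)$. For a bounded measurable function $F$ of the environment, put $F^e:=F(\a^e)$ and $V:=\sum_e(F-F^e)^2$. Then
\begin{equation}\label{e.ES}
\|F-\E F\|_{L^q(\P)}\leq4\sqrt q\,\|V\|_{L^{q/2}(\P)}^{1/2}\qquad\text{for all }q\geq2.
\end{equation}
For finitely many variables this follows from \cite[Theorem~2]{BBLM}, by adding the bounds for the positive and negative parts and using Jensen's inequality. In general, apply that case to the conditional expectation of $F$ given the first $N$ edges. This conditioning does not increase the right side, again by Jensen's inequality, and we let $N\to\infty$.

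\begin{lemma}\label{l.conc}
Fix $A,b,\eta>0$, and let $F$ depend on a scale $n$. If $V\leq Cn^A$ almost surely and $V\leq Cn^{2b}$ w.o.p., then $|F-\E F|\leq n^{b+\eta}$ w.o.p.
\end{lemma}

\begin{proof}
Suppose that $\P[V>Cn^{2b}]\leq C\exp(-n^s)$, and take $q:=n^{\min(s/2,\eta)}$. Then
\[
\|V\|_{L^{q/2}(\P)}\leq Cn^{2b}+Cn^A\exp(-2n^{s/2})\leq Cn^{2b}.
\]
By~\eqref{e.ES} and Markov's inequality, $\P[|F-\E F|>n^{b+\eta}]\leq(Cn^{-\eta/2})^q\leq\exp(-q)$ for large~$n$.
\end{proof}

Let $\ell(x)$ be the least positive integer such that every cube containing $x$ and having side at least $\ell(x)$ is good. The field $\ell$ is stationary. By~\eqref{e.good} and a union bound, $\P[\ell(x)>n]\leq C\exp(-cn)$.

\begin{lemma}\label{l.ell}
Fix $\eta>0$ and $t\geq1$. For each $z\in\Zd$, w.o.p.\ at scale $n$,
\[
\max_{Q_n(z)}\ell\leq n^\eta\qquad\text{and}\qquad\sum_{x\in Q_n(z)}\ell(x)^t\leq Cn^d .
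\]
\end{lemma}

\begin{proof}
The first claim is a union bound. For the second we may take $\eta=1/(2d+2t)$. Define $\ell'\leq\ell$ in the same way as $\ell$, but inspecting only cubes of side at most $n^\eta$. On the first event $\ell'=\ell$ in $Q_n(z)$. The sum $F:=\sum_{Q_n(z)}(\ell')^t$ has mean at most $Cn^d$. It depends on at most $Cn^d$ edges, and each of them changes it by at most $Cn^{\eta(d+t)}=Cn^{1/2}$. Thus $V\leq Cn^{d+1}$, and Lemma~\ref{l.conc} gives $|F-\E F|\leq n^{(d+1)/2+1/4}\leq n^d$ w.o.p.
\end{proof}

\subsection{Filling the holes}

In this subsection $U$ is either $\Zd$ or a cube of side at least $12\max_U\ell$. In the first case we set $\C:=\C_\infty$ and $\partial U:=\emptyset$. In the second, $U$ is good and we set $\C:=\C_*(U)$.

\begin{lemma}\label{l.pi}
We have $\C\subseteq\C_\infty$, and the following hold.
\begin{enumerate}
\item[(i)] Each $x\in U$ satisfies $\dist(x,\C)\leq\ell(x)$. If $x\notin\C$, then the cluster of $U$ containing $x$ has diameter less than $\ell(x)$.
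\item[(ii)] There is a map $\pi:U\to\C$ which is the identity on $\C$, is constant on every other cluster of $U$, sends $\partial U$ into $\partial U$, and satisfies $|\pi(x)-x|\leq2\ell(x)$.
\item[(iii)] If $x,y\in U$ are neighbors and $\ell(x)\geq\ell(y)$, then $\pi(x)$ and $\pi(y)$ are joined by an open path in $\C\cap Q_{12\ell(x)}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} We make two observations about a point $x\in U$. The first is that
\begin{equation}\label{e.nested}
\C_*(Q)\subseteq\C\quad\text{for every cube $Q\subseteq U$ containing $x$ and of side at least $\ell(x)$.}
\end{equation}
To see this, exhaust $U$ by increasing cubes, starting from $Q$, whose sides grow by one at each step. They are all good. The crossing cluster of each is too large to lie in a small cluster of the next, so the crossing clusters are nested. This proves~\eqref{e.nested}. Applied with $\Zd$ in place of $U$, it also gives $\C\subseteq\C_\infty$.

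Next, for an integer $n\in[\ell(x),6\ell(x)]$, choose a cube $Q'$ of side $2n$ with $Q_n(x)\cap U\subseteq Q'\subseteq U$. We claim that
\begin{equation}\label{e.local}
\begin{gathered}
\text{if $y\in U$, $|y-x|\leq n/2$, and the cluster of $U$ containing $y$}\\
\text{has diameter at least $n$, then $y\in\C_*(Q')$.}
\end{gathered}
\end{equation}
Indeed, follow an open path in $U$ from $y$ until it first reaches distance $\lceil n/2\rceil$ from $y$. It stays in $Q_n(x)\cap U\subseteq Q'$, and its diameter exceeds $2n/10$.

\smallskip

\emph{Step 2.} The first claim in (i) follows from~\eqref{e.nested} with a cube of side $\ell(x)$. The second follows from~\eqref{e.local}, with $y=x$ and $n=\ell(x)$, together with~\eqref{e.nested}.

For (ii), let $S\neq\C$ be a cluster of $U$. If $S$ does not meet $\partial U$, send it to a point of $\C$ nearest to $S$. Otherwise send it to a point of $\C\cap\partial U$ nearest to $S$. In the latter case each $x\in S$ lies in a cube $Q\subseteq U$ of side $\ell(x)$ with a face in $\partial U$, by~(i). Since $\C_*(Q)$ meets that face, $\dist(x,\C\cap\partial U)\leq\ell(x)$. In both cases (i) gives $|\pi(x)-x|\leq2\ell(x)$.

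In (iii), both $\pi(x)$ and $\pi(y)$ are within $3\ell(x)$ of $x$. By~\eqref{e.local} with $n=6\ell(x)$, both belong to $\C_*(Q')$, which is contained in $\C\cap Q_{12\ell(x)}(x)$.
\end{proof}

For $u:\C\to\R$ we define $\hat u:=u\circ\pi$ on $U$. Since $\hat u$ is constant on the other clusters of~$U$,
\begin{equation}\label{e.hatsolves}
Lu=0\ \text{ in }\C\setminus\partial U\quad\Longrightarrow\quad L\hat u=0\ \text{ in }U\setminus\partial U.
\end{equation}

\begin{lemma}\label{l.ext}
Let $A\subseteq U$ be finite and let $A^+$ contain $Q_{12\ell(x)}(x)$ for each $x\in A$. Let $1\leq q\leq p<\infty$ and $1/t=1/q-1/p$. Then
\begin{align}
\|\hat u\|_{L^q(A)}&\leq C\|\ell^{d+1}\|_{L^t(A)}\,\|u\|_{L^p(\C\cap A^+)},\label{e.ext0}\\
\|\nabla\hat u\|_{L^q(A)}&\leq C\|\ell^{d+1}\|_{L^t(A)}\,\|\nabla_\a u\|_{L^p(\C\cap A^+)}.\label{e.ext1}
\end{align}
\end{lemma}

\begin{proof}
Let $g(z)$ be the sum of $|\nabla u(e)|$ over the open edges $e\subseteq\C\cap A^+$ containing $z$, and let $\Gamma(z):=(1+|z|)^{-d-1}$, which is summable. For an edge $xy\subseteq A$ with $\ell(x)\geq\ell(y)$, Lemma~\ref{l.pi}(iii) gives
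\[
|\nabla\hat u(xy)|\leq\sum_{|z-x|\leq12\ell(x)}g(z)\leq C\ell(x)^{d+1}(\Gamma*g)(x).
\]
H\"older's and Young's inequalities yield~\eqref{e.ext1}. The proof of~\eqref{e.ext0} is the same, with $g=|u|\indc_{\C\cap A^+}$ and Lemma~\ref{l.pi}(ii).
\end{proof}

\subsection{Density and the Poincar\'e inequality}

Write $A_n(z):=\{x\in\Zd:2n\leq|x-z|\leq3n\}$.

\begin{lemma}\label{l.poincare}
For each $z\in\Zd$, w.o.p.\ at scale $n$, we have $|\C_\infty\cap Q_n(z)|\geq cn^d$ and, for every $v:\C_\infty\to\R$,
\begin{equation}\label{e.poincare}
\inf_{\xi\in\R}\|v-\xi\|^2_{L^2(\C_\infty\cap A_n(z))}\leq Cn^2\,\En\bigl(v;\C_\infty\cap Q_{4n}(z)\setminus Q_n(z)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l.ell} with $t=1$, w.o.p.\ at least half of the points of $Q_{n/2}(z)$ have $\ell\leq C$. Each of them is within distance $C$ of $\C_\infty$, and the density bound follows.

By the same lemma, w.o.p.\ we have $12\ell<n$ on $A:=A_n(z)$ and $\|\ell^{d+1}\|_{L^d(A)}\leq Cn$. Take $U=\Zd$ and $q=2d/(d+2)$. The Sobolev--Poincar\'e inequality on the solid annulus, applied to the interpolation of $\hat v$, gives
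\[
\inf_\xi\|\hat v-\xi\|_{L^2(A)}\leq C\|\nabla\hat v\|_{L^q(A)},
\]
with $C$ independent of $n$ by scaling. Now apply~\eqref{e.ext1} with $p=2$, $t=d$ and $A^+=Q_{4n}(z)\setminus Q_n(z)$, and recall that $\hat v=v$ on $\C_\infty$.
\end{proof}

\section{Concentration of the resolvent}\label{s.resolvent}

For $r\geq1$ we consider the operators on $L^2(\Zd)$ given by
\[
K:=(1+r^2L)^{-1}=\int_0^\infty\exp(-t)\exp(-tr^2L)\,dt\qquad\text{and}\qquad\Kbar:=\E[K].
\]
Both are symmetric Markov kernels, hence contractions in $L^2$ and $L^\infty$, and $K$ acts separately on each cluster of $\Zd$. The goal of this section is the following estimate.

\begin{proposition}\label{p.conc}
There is $\beta(d,\p,\lambda)\in(0,1)$ such that, for $1\leq r\leq R$ and deterministic $f,g:\Zd\to[-1,1]$ supported in $Q_R$,
\[
|\langle f,(K-\Kbar)g\rangle|\leq R^{d-\beta}\qquad\text{w.o.p.\ at scale }R.
\]
The constants in the probability bound do not depend on $r$, $f$ or $g$.
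\end{proposition}

\subsection{Basic estimates for the resolvent}

If $v=Kf$, then $v+r^2Lv=f$. Testing with $v$ gives
\begin{equation}\label{e.energy}
\|v\|_2^2+r^2\En(v)\leq\|f\|_2^2 .
\end{equation}
Expanding both sides edge by edge gives the identity behind the Caccioppoli inequality:
\begin{equation}\label{e.cacc}
\En(\varphi v)=\langle\varphi^2v,Lv\rangle+\sum_{e=xy}\a(e)\,v(x)v(y)\,|\nabla\varphi(e)|^2 .
\end{equation}
It is valid if $\varphi$ has finite support, or if $\varphi$ is bounded and $v\in L^2$. We first use it, in the manner of Combes and Thomas~\cite{CT}, to show that in every environment
\begin{equation}\label{e.decay}
K(x,y)\leq2\exp(-c|x-y|/r).
\end{equation}
Take $v:=K(\cdot,y)\geq0$ and $\varphi:=\exp(c\min(|\cdot-y|,N)/r)$, with $c:=1/(2\sqrt d)$. On each edge, $|\nabla\varphi(xx')|^2\leq2c^2r^{-2}\varphi(x)\varphi(x')$. Testing the equation with $\varphi^2v$ and using~\eqref{e.cacc}, we find
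\[
\|\varphi v\|_2^2\leq v(y)+2dc^2\|\varphi v\|_2^2\leq1+\tfrac12\|\varphi v\|_2^2 .
\]
Letting $N\to\infty$ gives~\eqref{e.decay}.

The next lemma says that a small box carries only a small fraction of the energy allowed by~\eqref{e.energy}.

\begin{lemma}[Hole filling]\label{l.hole}
There is $\ep(d,\p,\lambda)\in(0,1]$ with the following property. Let $z\in\Zd$, let $1\leq m\leq R$ be integers, and suppose that~\eqref{e.poincare} holds at $z$ for every $n\geq m$. If $|g|\leq\indc_{Q_R}$ and $w=Kg$, then
\[
\En\bigl(w;\C_\infty\cap Q_m(z)\bigr)\leq C(m/R)^\ep\,r^{-2}R^d .
\]
\end{lemma}

\begin{proof}
Put $E(n):=\En(w;\C_\infty\cap Q_n(z))$. We have $|w|\leq1$ and $|Lw|\leq2r^{-2}$. For $n\geq m$, let $\xi\in[-1,1]$ attain the infimum in~\eqref{e.poincare} for $w$. Let $\varphi(x)$ be $3-|x-z|/n$, truncated to $[0,1]$. Every edge with $\nabla\varphi\neq0$ lies in $A_n(z)$. Applying~\eqref{e.cacc} to $(w-\xi)\indc_{\C_\infty}$, and then~\eqref{e.poincare}, we get
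\[
E(n)\leq Cr^{-2}n^d+Cn^{-2}\|w-\xi\|^2_{L^2(\C_\infty\cap A_n(z))}\leq Cr^{-2}n^d+C\bigl(E(4n)-E(n)\bigr).
\]
Hence $E(n)\leq4^{-\ep}E(4n)+Cr^{-2}n^d$ for some $\ep\in(0,1]$. Iterate this $J$ times, where $4^Jm\leq R<4^{J+1}m$, and use~\eqref{e.energy}:
\[
E(m)\leq4^{-\ep J}\En(w)+Cr^{-2}m^d\sum_{j<J}4^{(d-\ep)j}\leq C4^{-\ep J}r^{-2}R^d.\qedhere
\]
\end{proof}

\subsection{The effect of resampling an edge}

\begin{proof}[Proof of Proposition~\ref{p.conc}]
Put $F:=\langle f,Kg\rangle$. Let $K^e$ be the resolvent for $\a^e$, and set $v:=Kf$ and $w^e:=K^eg$. Both functions are bounded by $1$. The resolvent identity gives
\begin{equation}\label{e.diff}
F-F^e=r^2\bigl(\a^e(e)-\a(e)\bigr)\,\nabla v(e)\,\nabla w^e(e).
\end{equation}
In particular $|F-F^e|\leq2r^2|\nabla v(e)|$, so $V\leq CR^{d+4}$ in every environment. We shall show that
\begin{equation}\label{e.Vgoal}
V\leq CR^{2d-\ep/2}\quad\text{w.o.p.}
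\end{equation}
Lemma~\ref{l.conc} then gives the proposition with $\beta=\ep/5$.

\smallskip

\emph{Step 1. Reductions.} Let $Q^+:=Q_{R^{3/2}}$. By~\eqref{e.decay}, $|v(x)|\leq CR^d\exp(-c(|x|-R)/R)$. Hence the edges not contained in $Q^+$ contribute at most $C$ to $V$.

Let $m:=\lceil R^{\ep/(6d+2)}\rceil$. Call an environment \emph{regular} if, for every $z\in Q^+$, we have $12\ell(z)\leq m$ and~\eqref{e.poincare} holds at $z$ for all $n\geq m$. Each $\a^e$ has the law of $\a$. By Lemmas~\ref{l.ell} and~\ref{l.poincare}, w.o.p.\ the environments $\a$ and $\a^e$, for all $e\subseteq Q^+$, are regular. We work on this event.

Fix $e=xy\subseteq Q^+$ and let $\b:=\min(\a,\a^e)$. This is one of the two environments $\a$ and $\a^e$, so it is regular.

\smallskip

\emph{Step 2. Both ends of $e$ lie in the infinite cluster of $\b$.} By Lemma~\ref{l.pi}(iii), after relabeling, $x$ and $y$ are joined by a simple $\b$-open path in $Q_m(x)$. This path has at most $Cm^d$ edges. It is open and lies in the infinite cluster for both $\a$ and $\a^e$. By the Cauchy--Schwarz inequality along the path, and Lemma~\ref{l.hole} for $\a^e$,
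\[
|\nabla v(e)|^2\leq Cm^d\,\En(v;Q_m(x)),\qquad|\nabla w^e(e)|^2\leq Cm^{d+1}r^{-2}R^{d-\ep}.
\]
The boxes $Q_m(x)$ overlap at most $Cm^d$ times. By~\eqref{e.diff} and~\eqref{e.energy}, these edges contribute to $V$ at most
\[
Cr^4\cdot m^{2d}\En(v)\cdot m^{d+1}r^{-2}R^{d-\ep}\leq Cm^{3d+1}R^{2d-\ep}.
\]

\smallskip

\emph{Step 3. One end of $e$, say $x$, lies in a finite cluster $S$ of $\b$.} By Lemma~\ref{l.pi}(i), $|S|\leq m^d$. We claim that $|F-F^e|\leq4|S|$.

If $y\in S$, then $S$ is a cluster for both environments, and they agree on all edges not contained in $S$. Thus $Kg=K^eg$ outside $S$, and the claim follows.

If $y\notin S$, then $\b(e)=0$. Suppose that $\a(e)>0=\a^e(e)$. Then $e$ is the only $\a$-open edge leaving $S$. Summing $r^2Lv=f-v$ over $S$ gives $r^2\a(e)|\nabla v(e)|\leq2|S|$, and the claim follows from~\eqref{e.diff}. If $\a^e(e)>0=\a(e)$, argue in the same way with $w^e$. If both vanish, then $F=F^e$.

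These edges therefore contribute at most $Cm^{2d}R^{3d/2}\leq Cm^{2d}R^{2d-1}$ to $V$. Since $m^{3d+1}\leq CR^{\ep/2}$, the three steps together prove~\eqref{e.Vgoal}.
\end{proof}

\begin{remark}
Hole filling is needed only when $d=2$. For $d\geq3$ the trivial bound $|\nabla w^e|\leq2$ in Step~2 gives a contribution $Cm^{2d}R^{d+2}$, which is already smaller than $R^{2d}$ by a power of $R$ if $m$ is a small power of $R$.
\end{remark}

\section{Error estimates for the Dirichlet problem}\label{s.dirichlet}

In this section we expand $\Kbar$, deduce that solutions are almost harmonic in the sense of distributions, and prove Theorem~\ref{t.homog}. Here $\Delta$ is the continuum Laplacian.

\subsection{The averaged resolvent}

The law of $\a$ is invariant under translations and under permutations and sign changes of the coordinates. Thus $\Kbar$ is convolution with a probability kernel $\kappa(z):=\E[K(0,z)]$, and
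\[
\sum_z\kappa(z)z_i=0,\qquad\sum_z\kappa(z)z_iz_j=2\sigma\delta_{ij}
\]
for some number $\sigma=\sigma(r)$.

\begin{lemma}\label{l.taylor}
For all sufficiently large integers $r$ we have $\sigma\geq cr^2$ and, for $\psi\in C^3_c(\R^d)$,
\begin{equation}\label{e.taylor}
\sup_{\Zd}|\Kbar\psi-\psi-\sigma\Delta\psi|\leq C(r\log r)^3\|\nabla^3\psi\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Split the sum $\sum_z\kappa(z)|z|^3$ at $|z|=Cr\log r$ and use~\eqref{e.decay} for the tail. This bounds it by $C(r\log r)^3$, and~\eqref{e.taylor} is then Taylor's formula.

For the lower bound, fix a compactly supported Lipschitz function $f_0$ equal to $0$ on one solid cube in $\{2\leq|y|\leq3\}$ and to $1$ on another. Put $f:=f_0(\cdot/r)$ and $v:=Kf$. By Lemma~\ref{l.poincare}, with probability at least $\frac12$, both dilated cubes contain at least $cr^d$ points of $\C_\infty$ and~\eqref{e.poincare} holds with $z=0$ and $n=r$. On this event
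\[
cr^d\leq\inf_\xi\|f-\xi\|^2_{L^2(\C_\infty\cap A_r(0))}\leq C\bigl(\|f-v\|_2^2+r^2\En(v)\bigr)=C\langle f,(1-K)f\rangle .
\]
The right side is always nonnegative. Taking expectations,
\[
cr^d\leq\langle f,(1-\Kbar)f\rangle=\frac12\sum_z\kappa(z)\|f(\cdot+z)-f\|_2^2\leq C\sigma r^{d-2}.\qedhere
\]
\end{proof}

\subsection{Harmonic approximation}

The next proposition concerns solutions on the entire box, and measures their gradient on all edges.

\begin{proposition}\label{p.harm}
There is $\alpha(d,\p,\lambda)\in(0,\frac12]$ such that the following holds w.o.p.\ at scale $R$. Let $w:Q_R\to\R$ satisfy $Lw=0$ in $Q_R\setminus\partial Q_R$. Let $\tilde w$ be its interpolation, and let $h$ be the harmonic function in $D_R$ with boundary values $\tilde w$. Then
\[
\|\tilde w-h\|_{\uL^2(D_R)}\leq CR^{1-2\alpha}\|\nabla\tilde w\|_{\uL^2(D_R)}.
\]
\end{proposition}

\begin{proof}
Set
\[
\delta:=\frac\beta{6d+3},\qquad r:=\lceil R^{1-\delta}\rceil,\qquad\rho:=\lceil R^{1-3\delta}\rceil .
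\]
Partition $Q_R$ into at most $CR^{3d\delta}$ rectangular boxes, each having between $\rho$ and $2\rho$ points in every direction. By Proposition~\ref{p.conc}, w.o.p.,
\begin{equation}\label{e.boxes}
|\langle\indc_T,(K-\Kbar)\indc_{T'}\rangle|\leq R^{d-\beta}\quad\text{for all boxes $T,T'$ of the partition.}
\end{equation}
The rest of the proof is deterministic.

Let $W(y):=\tilde w(Ry)$ for $y\in D_1$. We normalize so that $w$ has mean zero and $\|\nabla W\|_{L^2(D_1)}=1$, and we extend $w$ by zero outside $Q_R$. Then
\begin{equation}\label{e.wbounds}
\|\nabla w\|_{L^2(Q_R)}\leq CR^{d/2-1},\qquad\|w\|_2\leq CR^{d/2},\qquad\|w\|_{L^1(\Zd)}\leq CR^d .
\end{equation}

\smallskip

\emph{Step 1.} We show that every $\Psi\in C^3(\R^d)$ supported in $\{|y|\leq1-R^{-\delta/2}\}$ satisfies
\begin{equation}\label{e.weak}
\biggl|\int_{D_1}\nabla W\cdot\nabla\Psi\biggr|\leq CR^{-\delta/2}\|\Psi\|_{C^3}.
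\end{equation}
Assume that $\|\Psi\|_{C^3}=1$, put $\psi:=\Psi(\cdot/R)$, and write
\begin{equation}\label{e.split}
\sigma\langle w,\Delta\psi\rangle=\langle w,(K-1)\psi\rangle+\langle w,(\Kbar-K)\psi\rangle+\langle w,\sigma\Delta\psi-(\Kbar-1)\psi\rangle .
\end{equation}

The first term equals $-r^2\langle Lw,K\psi\rangle$. The function $Lw$ vanishes for $|x|<R$ and has $L^1$ norm at most $CR^d$. For $|x|\geq R$, \eqref{e.decay} gives $|K\psi(x)|\leq CR^d\exp(-cR^{\delta/2})$. So this term is at most $C$ in absolute value.

For the second term, let $\Pi$ replace a function on $Q_R$ by its mean on each box. The Poincar\'e inequality on the boxes and~\eqref{e.wbounds} give
\[
\|w-\Pi w\|_2+\|\psi-\Pi\psi\|_2\leq C\rho R^{d/2-1}\leq CR^{d/2-3\delta}.
\]
The absolute values of the box means of $w$ sum to at most $C\rho^{-d}R^d\leq CR^{3d\delta}$, and the same holds for $\psi$. Since $K$ and $\Kbar$ are contractions, \eqref{e.boxes} yields
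\begin{align*}
|\langle w,(\Kbar-K)\psi\rangle|&\leq|\langle\Pi w,(\Kbar-K)\Pi\psi\rangle|+CR^{d-3\delta}\\
&\leq CR^{d-\beta+6d\delta}+CR^{d-3\delta}\leq CR^{d-3\delta}.
\end{align*}

By~\eqref{e.taylor}, the third term is at most $CR^{d-3\delta}\log^3R$ in absolute value.

Since $\sigma\geq cR^{2-2\delta}$ and $\Delta\psi=R^{-2}(\Delta\Psi)(\cdot/R)$, the identity~\eqref{e.split} now gives
\[
\biggl|R^{-d}\sum_xw(x)\,\Delta\Psi(x/R)\biggr|\leq CR^{-\delta}\log^3R\leq CR^{-\delta/2}.
\]
As $\Delta\Psi$ is Lipschitz, the normalized sum differs from $\int_{D_1}W\Delta\Psi$ by at most $C/R$. An integration by parts proves~\eqref{e.weak}.

\smallskip

\emph{Step 2.} We pass to an $L^2$ bound. Let $Z:=W-h(R\,\cdot)\in H^1_0(D_1)$, so that $\|\nabla Z\|_{L^2}\leq1$. The functions
\[
\omega_j(y):=\prod_{i=1}^d\sin\Bigl(\frac\pi2j_i(y_i+1)\Bigr),\qquad j\in\{1,2,\dots\}^d,
\]
form an orthonormal basis of Dirichlet eigenfunctions in $D_1$, with eigenvalues $\mu_j\geq|j|^2$. Since $h$ is harmonic, the coefficients $Z_j:=\int Z\omega_j$ satisfy
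\[
\mu_jZ_j=\int_{D_1}\nabla Z\cdot\nabla\omega_j=\int_{D_1}\nabla W\cdot\nabla\omega_j .
\]
Let $\tau:=R^{-\delta/7}$. Choose a cutoff $\chi$ equal to $1$ for $|y|\leq1-2\tau$ and to $0$ for $|y|\geq1-\tau$, with $|\nabla^i\chi|\leq C\tau^{-i}$ for $0\leq i\leq3$. In the boundary layer $|\omega_j|\leq C|j|\tau$, so
\[
\|\nabla((1-\chi)\omega_j)\|_{L^2(D_1)}\leq C|j|\tau^{1/2},\qquad\|\chi\omega_j\|_{C^3}\leq C|j|^3\tau^{-3}.
\]
Applying~\eqref{e.weak} to $\chi\omega_j$, we obtain $|Z_j|\leq C|j|R^{-\delta/14}$. We use this bound for $|j|\leq J$, and $\sum_j\mu_jZ_j^2\leq1$ for the other frequencies:
\[
\|Z\|_{L^2(D_1)}^2\leq CJ^{d+2}R^{-\delta/7}+J^{-2}.
\]
The choice $J:=R^{2\alpha}$ with $\alpha:=\delta/(14(d+4))$ gives $\|Z\|_{L^2(D_1)}\leq CR^{-2\alpha}$. Rescaling completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.homog}]
Define $t$ by $1/t=1/2-1/p$. By Lemma~\ref{l.ell}, w.o.p.,
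\begin{equation}\label{e.ellevent}
\max_{Q_R}\ell^{d+1}\leq R^\alpha\qquad\text{and}\qquad\|\ell^{d+1}\|_{\uL^t(Q_R)}\leq C.
\end{equation}
Choose $\X\leq\O_s(C)$, larger than a suitable constant, so that~\eqref{e.ellevent} and the conclusion of Proposition~\ref{p.harm} hold for all $R\geq\X$. For such $R$, Lemmas~\ref{l.pi} and~\ref{l.ext} apply to $U=Q_R$.

Let $\tilde u$ be the interpolation of $\hat u$, and let $\uhom$ be the harmonic function in $D_R$ with the Lipschitz boundary values $\tilde u$. It is continuous up to the boundary and satisfies~\eqref{e.bc}. We apply~\eqref{e.ext1} twice with $q=2$, once with the exponent $p$ and once with the exponent $2$. This gives
\begin{equation}\label{e.twobounds}
\|\nabla\tilde u\|_{\uL^2(D_R)}\leq C\|\nabla\hat u\|_{\uL^2(Q_R)}\leq C\min\{M_p(u),\,R^\alpha M_2(u)\}.
\end{equation}
The first bound and the Dirichlet principle give~\eqref{e.grad}. By~\eqref{e.hatsolves}, Proposition~\ref{p.harm} applies to $\hat u$, and the second bound gives
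\begin{equation}\label{e.continuum}
\|\tilde u-\uhom\|_{\uL^2(D_R)}\leq CR^{1-\alpha}M_2(u).
\end{equation}

It remains to return to lattice points. On $\partial Q_R$ we have $\hat u=\uhom$. At any other $x\in Q_R$, the mean value property gives
\[
|\hat u(x)-\uhom(x)|\leq C\|\tilde u-\uhom\|_{L^2(x+B_{1/2})}+\osc_{x+B_{1/2}}\tilde u .
\]
The squared oscillations sum to at most $C\|\nabla\hat u\|^2_{L^2(Q_R)}$. Squaring and summing over $x$, we obtain~\eqref{e.error} from~\eqref{e.twobounds}, \eqref{e.continuum} and $\alpha\leq\frac12$.
\end{proof}

\begin{remark}
The $L^2$ norm in~\eqref{e.grad} may be replaced by the $L^q$ norm for any fixed $q\in[2,p)$, with $s$, $C$ and $\X$ then depending on $q$. Indeed, \eqref{e.ext1} and Lemma~\ref{l.ell} bound $\nabla\tilde u$ in $L^q$. The bound passes to $\nabla\uhom$ by the Calder\'on--Zygmund estimate in a cube, which follows by odd reflection from the periodic one.
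\end{remark}

\section{Regularity theory}\label{s.regularity}

We now deduce Theorem~\ref{t.reg} by the excess decay method of~\cite{AL,AS}, with an induction on the degree as in~\cite{FO} and \cite[Chapter~3]{AKM}. In this section $r$ and $R$ are real radii, and
\[
\|f\|_r:=r^{-d/2}\|f\|_{L^2(\C_\infty\cap B_r)},\qquad[P]_r:=\|P\|_{\uL^2(B_r)}.
\]
Constants may depend on the degree $k$, but $\X$ and $\alpha$ do not. The homogeneous components of $P\in\Abar_k$ are orthogonal in $L^2(B_r)$. Consequently
\begin{equation}\label{e.poly}
[P]_r\leq[P]_{r'}\leq(r'/r)^k[P]_r\quad\text{for }r\leq r'.
\end{equation}
We also have $\|P\|_r\leq C[P]_r$ for $r\geq1$, and $\|f\|_r\leq(r'/r)^{d/2}\|f\|_{r'}$ for $r\leq r'$.

We first put Theorem~\ref{t.homog} in the form that the iteration needs.

\begin{lemma}\label{l.twoway}
There are $c_0(d)\in(0,1)$ and a random variable $1\leq\X\leq\O_s(C)$ such that, for every $r\geq\X$, we have $|\C_\infty\cap B_r|\geq cr^d$ and the following hold.
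\begin{enumerate}
\item[(a)] For each $u\in\A(B_r)$ there is a harmonic function $h$ in $B_{c_0r}$ with
\[
\|u-h\|_{c_0r}\leq Cr^{-\alpha}\|u\|_r\qquad\text{and}\qquad\sup_{B_{c_0r}}|h|\leq C\|u\|_r .
\]
\item[(b)] For each $k\in\N$ and $P\in\Abar_k$ there is $u\in\A(B_r)$ with $\|u-P\|_r\leq Cr^{-\alpha}[P]_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the scale in the proof of Theorem~\ref{t.homog} with $p=4$, so that $t=4$ in~\eqref{e.ellevent}. Enlarge it so that the density bound of Lemma~\ref{l.poincare} holds at $z=0$ on all larger scales, and let $\X$ be a large multiple of the result. We will use that a good cube $Q_n$ satisfies $\C_\infty\cap Q_{n/2}\subseteq\C_*(Q_n)$, because its other clusters have diameter less than $n/5$.

For (a), let $n:=\lfloor r/(4\sqrt d)\rfloor$, so that $Q_{2n+1}\subseteq B_r$, and restrict $u$ to $\C_*(Q_n)\subseteq\C_\infty$. The identity~\eqref{e.cacc}, with a cutoff equal to $1$ on $Q_n$ and supported in $Q_{2n}$, gives $M_2(u)\leq Cr^{-1}\|u\|_r$. Take $h:=\uhom$ and $c_0:=1/(16\sqrt d)$, so that $c_0r\leq n/2$. The first estimate follows from~\eqref{e.error}. By~\eqref{e.continuum}, and by~\eqref{e.ext0} with exponents $q=1$ and $p=t=2$,
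\[
\|h\|_{\uL^1(D_n)}\leq C\|\hat u\|_{\uL^1(Q_n)}+Cn^{1-\alpha}M_2(u)\leq C\|u\|_r .
\]
The second estimate follows from the mean value property.

For (b), let $n:=\lceil2r\rceil$. Let $u$ minimize the energy on $\C_*(Q_n)$ among functions equal to $P$ on $\C_*(Q_n)\cap\partial Q_n$. Its restriction belongs to $\A(B_r)$. Comparison with $P$ gives
\[
M_2(u)\leq C\sup_{D_n}|\nabla P|\leq Cr^{-1}[P]_r .
\]
For $x\in\partial Q_n$ we have $\pi(x)\in\partial Q_n$, and hence $\hat u(x)=P(\pi(x))$. Since $|\pi(x)-x|\leq2n^{1/2}$ by~\eqref{e.ellevent}, we get $|\uhom-P|\leq Cr^{-1/2}[P]_r$ on $\partial D_n$. By the maximum principle the same bound holds in $D_n$. We conclude by~\eqref{e.error}.
\end{proof}

From now on the argument is deterministic. We shall prove the following statement by induction on $k$:
\begin{equation}\tag{$\mathrm H_k$}\label{e.Hk}
\begin{gathered}
\text{there is a linear map }\Phi:\Abar_k\to\A(\C_\infty)\text{ such that}\\
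\|\Phi P-P\|_r\leq Cr^{-\alpha}[P]_r\quad\text{for all }P\in\Abar_k\text{ and }r\geq\X.
\end{gathered}
\end{equation}
Note that it implies $\|\Phi P\|_r\leq C[P]_r$ for $r\geq\X$. Put $\gamma:=1-\alpha/2$.

\begin{lemma}[Excess decay]\label{l.excess}
Assume~\eqref{e.Hk}. For $R\geq\X$ and $u\in\A(B_R)$ there is $P\in\Abar_k$ such that $[P]_R\leq C\|u\|_R$ and
\[
\|u-\Phi P\|_r\leq C(r/R)^{k+\gamma}\|u\|_R\qquad\text{for all }r\in[\X,R].
\]
\end{lemma}

\begin{proof}
\emph{Step 1. One step of the iteration.} Let $v\in\A(B_r)$ and $0<\theta\leq c_0/2$, with $\theta r\geq\X$. Take $h$ from Lemma~\ref{l.twoway}(a) for $v$, and let $P\in\Abar_k$ be its Taylor polynomial at the origin. Interior estimates for harmonic functions give $[P]_r\leq C\|v\|_r$ and
\begin{align*}
\|v-\Phi P\|_{\theta r}&\leq\|v-h\|_{\theta r}+\|h-P\|_{\theta r}+\|P-\Phi P\|_{\theta r}\\
&\leq C\bigl(\theta^{-d/2}r^{-\alpha}+\theta^{k+1}+(\theta r)^{-\alpha}\bigr)\|v\|_r .
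\end{align*}
Fix $\theta$ small, and then a constant $r_*$ large, so that the right side is at most $\theta^{k+\gamma}\|v\|_r$ whenever $\theta r\geq\max(\X,r_*)$.

\smallskip

\emph{Step 2. The iteration.} Let $r_j:=\theta^jR$. Let $J$ be the last index with $r_J\geq\max(\X,r_*)$, or $J:=0$ if there is none. Applying Step~1 to the successive remainders gives $P_0,\dots,P_{J-1}\in\Abar_k$ such that
\[
\Bigl\|u-\sum_{i<j}\Phi P_i\Bigr\|_{r_j}\leq\theta^{j(k+\gamma)}\|u\|_R\quad(j\leq J),\qquad[P_i]_{r_i}\leq C\theta^{i(k+\gamma)}\|u\|_R .
\]
By~\eqref{e.poly}, $[P_i]_{r_j}\leq C\theta^{jk+i\gamma}\|u\|_R$ for $i\geq j$. Summing over $i\geq j$, we see that $P:=\sum_{i<J}P_i$ satisfies $[P]_R\leq C\|u\|_R$ and
\[
\|u-\Phi P\|_{r_j}\leq C\theta^{j(k+\gamma)}\|u\|_R\qquad\text{for }0\leq j\leq J.
\]
Since $r_J\leq C\X$, each $r\in[\X,R]$ satisfies $r\leq r_j\leq Cr$ for some $j\leq J$. The lemma follows.
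\end{proof}

\begin{lemma}\label{l.induction}
The statement~\eqref{e.Hk} holds for every $k\in\N$.
\end{lemma}

\begin{proof}
For $k=0$ take $\Phi P=P$. Assume~\eqref{e.Hk}. By orthogonality, it is enough to define $\Phi$ on a fixed basis of the homogeneous harmonic polynomials of degree $k+1$. Let $P$ be an element of this basis, normalized so that $[P]_r=r^{k+1}$.

Put $r_j:=2^j\X$. By Lemma~\ref{l.twoway}(b) there are $u_j\in\A(B_{r_j})$ with $\|u_j-P\|_{r_j}\leq Cr_j^{k+1-\alpha}$. Apply Lemma~\ref{l.excess} to $u_{j+1}-u_j$ in $B_{r_j}$. We obtain $P_j\in\Abar_k$ with $[P_j]_{r_j}\leq Cr_j^{k+1-\alpha}$ such that $v_j:=u_{j+1}-u_j-\Phi P_j$ satisfies
\[
\|v_j\|_{r_i}\leq C(r_i/r_j)^{k+\gamma}r_j^{k+1-\alpha}=C2^{-(j-i)\alpha/2}r_i^{k+1-\alpha}\qquad\text{for }j\geq i.
\]
On the other hand, \eqref{e.poly} gives
\[
\|\Phi P_j\|_{r_i}\leq C(r_i/r_j)^kr_j^{k+1-\alpha}=C2^{-(i-j)(1-\alpha)}r_i^{k+1-\alpha}\qquad\text{for }j<i.
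\]
Define
\[
\Phi P:=u_i-\sum_{j<i}\Phi P_j+\sum_{j\geq i}v_j\qquad\text{on }\C_\infty\cap B_{r_i}.
\]
The series converges, and by the definition of $v_i$ the formulas for $i$ and $i+1$ agree. So $\Phi P\in\A(\C_\infty)$. Summing the two bounds gives $\|\Phi P-P\|_{r_i}\leq Cr_i^{k+1-\alpha}$ for every $i$, and the estimate for all $r\geq\X$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.reg}]
For $r\geq\X$, the density bound makes $\|\cdot\|_r$ comparable to the norm of $\uL^2(\C_\infty\cap B_r)$. By~\eqref{e.Hk} and~\eqref{e.poly}, $\Phi$ maps $\Abar_k$ into $\A_k$. This proves~(ii).

For (iii), apply Lemma~\ref{l.excess} with $k+1$ in place of $k$. Write the resulting polynomial as $P'+P''$, where $P'\in\Abar_k$ and $P''$ is homogeneous of degree $k+1$. For $r\in[\X,R]$,
\[
\|\Phi P''\|_r\leq C[P'']_r=C(r/R)^{k+1}[P'']_R\leq C(r/R)^{k+1}\|u\|_R .
\]
Hence (iii) holds with $\phi:=\Phi P'$.

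For (i), let $u\in\A_k$, fix $r\geq\X$, and let $R\to\infty$ in the estimate just proved. We find that $\inf_{P\in\Abar_k}\|u-\Phi P\|_r=0$. The infimum is attained, because $\Abar_k$ has finite dimension. The sets
\[
\{P\in\Abar_k:\Phi P=u\text{ on }\C_\infty\cap B_r\}
\]
are therefore nonempty affine subspaces which decrease with $r$, so they have a common element. Thus $u=\Phi P$ for some $P\in\Abar_k$, and (i) follows from~\eqref{e.Hk}.

Finally, we check that $\Phi$ is injective. Let $P\neq0$ have degree $j$. Then $r^{-j}P(r\,\cdot)$ converges uniformly on $B_1$ to a nonzero polynomial, whose zero set has measure zero. Since $\C_\infty$ occupies a fixed fraction of $B_r$, we get $\liminf_{r\to\infty}r^{-j}\|P\|_r>0$. As $\|\Phi P-P\|_r=O(r^{j-\alpha})$, it follows that $\Phi P\neq0$. Hence $\Phi:\Abar_k\to\A_k$ is an isomorphism.
\end{proof}

\end{document}
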